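\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\wW}{\widetilde W}
\newcommand{\DB}{\underline\Omega^0}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\depth}{depth}

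\title[Non-Du Bois singularities and jumping cohomology]
{Non-Du Bois singularities and jumping cohomology of the structure sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every smoothable isolated singularity which is not Du Bois
is the transversal singularity of a projective variety $X_0$ such that some
$h^j(\cO_{X_0})$ drops in a smoothing. In particular, $h^1(\cO)$ need not
be constant in a family with integral Cohen--Macaulay fibers and smooth
generic fiber. This answers a question of Koll\'ar and Kov\'acs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $g\colon X\to C$ be a flat projective morphism to a smooth complex
curve. Two general conditions are known to make the numbers
$h^j(\cO_{X_t})$ independent of $t$. One is that the fibers have Du Bois
singularities \cite{DJ74}, \cite[4.6]{DB81}. The other is that the total
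space has rational singularities \cite[2.1]{Kol86}, \cite[Theorem~1]{KK25}.
The aim of this paper is to show that both conditions are sharp, in a strong
sense, even when the generic fiber is smooth.

For $j=1$ it is enough that the fibers be normal, or even seminormal, see
\cite[12.3]{KK25}. Koll\'ar and Kov\'acs \cite[Examples~12 and~13]{KK25}
constructed families of Cohen--Macaulay (CM) varieties in which the
cohomology does jump. These are obtained by twisting a bundle of cones by a
moving line bundle, and all their fibers are singular. They left the
following open.

\begin{question}[{\cite[Question~14]{KK25}}]\label{q:KK}
Can $h^1(\cO_{X_t})$ be non-constant if all the fibers of $g$ are reduced
and CM, and the generic fiber is smooth?
\end{question}

The case $n=1$ of our first theorem says that it can, and that the smooth
fiber may be any surface.

\begin{theorem}\label{thm:any}
Let $S$ be a smooth projective variety of dimension $n+1\ge2$, and let
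$m\ge n+3$. Then there is a flat projective morphism $X\to\bA^1$ such that
$X_t\cong S$ for $t\ne0$, the fiber $X_0$ is a reduced local complete
intersection, and
\[
h^j(\cO_{X_0})=h^j(\cO_S)+\binom{m-1}{n+2}\qquad\text{for } j=n,\ n+1 .
\]
\end{theorem}

This raises the finer problem of deciding which singularities of $X_0$
allow a jump. It was suggested in \cite[\S6]{KK20} that Du Bois
singularities are the optimal setting for the deformation invariance of
cohomology. Taken literally this needs a correction: finitely many non-Du
Bois points on a CM fiber do no harm, see Proposition~\ref{prop:finite}.
So the first place to look for a converse to the theorem of Du Bois and
Jarraud is along a curve of singularities.

\begin{definition}
Let $(V,v)$ be a reduced isolated singularity of pure dimension $n\ge1$.
A variety $D$ of dimension $n+1$ has \emph{transversal type $V$} if
$\Sing D$ is a curve and the germ $(D,x)$ is analytically isomorphic to
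$(V,v)\times(\bA^1,0)$ for all but finitely many $x\in\Sing D$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(V,v)$ be a smoothable isolated singularity of dimension $n\ge1$ which
is not Du Bois. Then there is an index $1\le j\le n$, equal to $n$ if $V$ is
CM, with the following property. For every $N$ there exist a smooth pointed
curve $(C,0)$ and a flat projective morphism $X\to C$ such that:
\begin{enumerate}
\item $X_t$ is smooth for $t\neq0$, and $X_0$ is integral and has
transversal type $V$.
\item $\depth\cO_{X_0,x}\ge\depth\cO_{V,v}+1$ at every closed point $x$.
In particular, if $V$ is CM, resp.\ normal, then so is $X_0$.
\item $h^j(\cO_{X_0})\ge h^j(\cO_{X_t})+N$ for $t\ne0$.
\end{enumerate}
\end{theorem}

No $\bC^*$-action on $V$ is assumed, and $V$ need not be a complete
intersection. As a consequence, deformation invariance characterizes the
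Du Bois property.

\begin{corollary}\label{cor:char}
For a smoothable isolated CM singularity $V$ of dimension $n$, the
following are equivalent:
\begin{enumerate}
\item $V$ is Du Bois.
\item $h^n(\cO_{X_t})$ is constant near $0$ for every flat projective
$X\to(C,0)$ with smooth generic fiber such that $X_0$ is a CM variety of
transversal type~$V$.
\end{enumerate}
\end{corollary}

A curve is Du Bois exactly when it is seminormal. Thus every smoothable
curve singularity which is not seminormal, starting with the ordinary cusp,
gives an example for Question~\ref{q:KK} with integral fibers. The
corresponding statement for the total space, in which an arbitrary
non-rational normal isolated singularity is prescribed, is in
Theorem~\ref{thm:total} and Remark~\ref{rem:total}.

\begin{remark}
In our examples $\Sing X_0$ is a disjoint union of smooth rational curves,
and $X_0$ is locally the product $V\times\bA^1$ except possibly at one point
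of each of them. We do not know if these points can be avoided. We do not
treat non-smoothable or non-isolated transversal singularities.
\end{remark}

\section{Preliminaries}

The ground field is $\bC$, and varieties are integral. An isolated
singularity is always reduced and of pure dimension $\ge1$.

\subsection{Vanishing theorems}

We use the Kawamata--Viehweg theorem in the following two forms.

\begin{theorem}\label{thm:KV}
\begin{enumerate}
\item If $Y$ is a projective variety with rational singularities and $L$ is
a nef and big line bundle, then $H^i(Y,L^{-1})=0$ for $i<\dim Y$.
\item Let $\pi\colon \wW\to W$ be a projective resolution, $w\in W$ a closed
point and $L$ a $\pi$-nef line bundle. Then
$H^i_{\pi^{-1}(w)}(\wW,L^{-1})=0$ for $i<\dim W$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), apply \cite[2.64]{KM98} on a resolution. The group in (2) is Matlis
dual to the stalk at $w$ of $R^{\dim W-i}\pi_*(\omega_{\wW}\otimes L)$, see
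\cite[\S4]{Lip94}, and this sheaf is zero by \cite[2.68]{KM98}.
\end{proof}

\subsection{Du Bois singularities}

A reduced scheme $D$ of finite type is \textbf{Du Bois} if the natural map
$\cO_D\to\DB_D$ to the zeroth graded piece of the Du Bois complex is a
quasi-isomorphism. This condition depends only on the analytic germs of $D$.
It holds for simple normal crossings, and it is preserved by products with
smooth varieties.

\begin{theorem}\label{thm:DB}
Let $D$ be a reduced scheme of finite type.
\begin{enumerate}
\item If $D$ is projective, then the composition
$H^i(D,\bC)\to H^i(\cO_D)\to\bH^i(\DB_D)$ is surjective.
\item For a closed point $x$, the map $H^i_x(\cO_D)\to\bH^i_x(\DB_D)$ is
surjective.
\item If $f\colon D'\to D$ is a proper morphism, $D'$ is Du Bois, and
$\cO_D\to Rf_*\cO_{D'}$ has a left inverse, then $D$ is Du Bois.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) is \cite[4.5]{DB81}, (2) is the local dual of \cite[3.3]{KS16}, and (3)
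is \cite[2.3 and 2.4]{Kov99}.
\end{proof}

The next statement is a variant of the argument of \cite{DJ74}; compare
\cite[Theorem~24]{KK25}.

\begin{proposition}\label{prop:finite}
Let $g\colon X\to(C,0)$ be flat and projective. Assume that $X_0$ is a CM
variety which is Du Bois outside a finite set. Then every
$h^j(\cO_{X_t})$ is constant near~$0$.
\end{proposition}
\begin{proof}
Let $\dim X_0=n+1$, and let $K$ be the cone of $\cO_{X_0}\to\DB_{X_0}$. It
has finite support. By Theorem~\ref{thm:DB}(2), the stalk
$\mathcal H^i(K)_x$ injects into $H^{i+1}_x(\cO_{X_0})$, which is zero for
$i<n$. Hence $H^j(\cO_{X_0})\to\bH^j(\DB_{X_0})$ is injective for $j\le n$.
By Theorem~\ref{thm:DB}(1), the map $H^j(X_0,\bC)\to H^j(\cO_{X_0})$ is then
surjective for $j\le n$.

Since $H^j(X_0,\bC)=(R^jg_*\bC)_0$, it follows by GAGA that
$(R^jg_*\cO_X)_0\to H^j(\cO_{X_0})$ is surjective for $j\le n$. For $j>n$
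this map is surjective because $(R^{j+1}g_*\cO_X)_0=0$. We conclude by
cohomology and base change.
\end{proof}

\subsection{Smoothings}

A \textbf{smoothing} of an isolated singularity $(V,v)$ of dimension $n$ is a
pointed variety $(W,w)$ with a regular function $u$ such that
$u\colon W\setminus\{w\}\to\bA^1$ is smooth and the germ of the scheme
$\{u=0\}$ at $w$ is analytically isomorphic to $(V,v)$. We call $V$
\textbf{smoothable} if it has a smoothing. One has $\dim W=n+1$ and
\[
\depth\cO_{W,w}=\depth\cO_{V,v}+1\ge2,
\]
so $W$ is normal. For $j\geq 1$ and a resolution $\pi\colon\wW\to W$ we put
\[
R^j_w=(R^j\pi_*\cO_{\wW})_w .
\]
This module has finite length, does not depend on $\pi$, and is zero for
$j>n$.

\begin{lemma}\label{lem:nonrational}
If $V$ is smoothable and not Du Bois, then it has a smoothing with
$R^j_w\ne0$ for some $1\le j\le n$. If $V$ is CM, then $j=n$.
\end{lemma}
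\begin{proof}
The pullback of a smoothing by a finite cover of the base curve is again a
smoothing of $V$, once we choose a local parameter on the cover and shrink.
So, by semistable reduction \cite[Ch.~II]{KKMS}, we may assume that there is
a projective resolution $\pi\colon\wW\to W$ on which $u$ defines a reduced
simple normal crossings divisor $\wW_0$. Suppose that all the $R^j_w$ vanish.
Pushing forward
\[
0\to\cO_{\wW}\xrightarrow{\ u\ }\cO_{\wW}\to\cO_{\wW_0}\to0,
\]
we see that $\cO_W/(u)\to R\pi_*\cO_{\wW_0}$ is an isomorphism. Then $V$ is
Du Bois by Theorem~\ref{thm:DB}(3), a contradiction.

For the last claim, take $W$ affine and a resolution which is an isomorphism
away from $w$. By Theorem~\ref{thm:KV}(2), $R^j_w$ injects into
$H^j(W\setminus\{w\},\cO_W)=H^{j+1}_w(\cO_W)$ for $1\le j\le n$. If $V$ is
CM, this group is zero for $j<n$.
\end{proof}

We also need finite determinacy for the function $u$. The proof is the usual
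homotopy method of Mather; we include it because $W$ is singular.

\begin{lemma}\label{lem:determinacy}
Let $(W,w,u)$ be a smoothing of $V$ and $\fm$ the maximal ideal of
$\cO_{W,w}$. There is an $\ell$ such that, for all
$\gamma_0,\gamma_1\in\fm^\ell$, the divisor
\[
\{u+\gamma_0+b\gamma_1=0\}\subset W\times\bA^1_b
\]
is analytically isomorphic to $V\times\bA^1$ at every point of
$\{w\}\times\bA^1$.
\end{lemma}
\begin{proof}
Let $\theta_1,\dots,\theta_r$ generate the module of derivations of
$\cO_{W,w}$. As $u$ is smooth away from $w$, the ideal
$J=(\theta_1u,\dots,\theta_ru)$ contains some power $\fm^e$. Put $\ell=e+2$.

Let $u'\equiv u \pmod{\fm^\ell}$, $\gamma\in\fm^\ell$ and $h=u'+b\gamma$.
Let $\cO$ be the local ring of $W\times\bA^1$ at a point $(w,b_0)$. Then
$\theta_ih-\theta_iu\in\fm^{e+1}\cO\subset\fm J\cO$, so the $\theta_ih$
generate $J\cO$ by Nakayama's lemma. Since $\gamma\in\fm J$, we can write
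$\gamma=\sum\beta_i\,\theta_ih$ with $\beta_i\in\fm\cO$. The vector field
$\xi=\partial_b-\sum\beta_i\theta_i$ satisfies
\[
\xi h=0,\qquad \xi b=1,\qquad \xi(\fm\cO)\subset\fm\cO .
\]
Its flow identifies the germ of $\{h=0\}$ at $(w,b_0)$ with the product of
$(\{u'+b_0\gamma=0\},w)$ and $(\bA^1,b_0)$. The identification is over
$\bA^1$ and preserves $\{w\}\times\bA^1$. Hence the analytic type of
$(\{u'+b_0\gamma=0\},w)$ is locally constant in $b_0$, and therefore
constant. Apply this first to $(u',\gamma)=(u,\gamma_0)$ and then to
$(u+\gamma_0,\gamma_1)$.
\end{proof}

\section{Two direct constructions}

This section is independent of the next one.

\subsection{Prescribing the smooth fiber}

We first create a point of high multiplicity on the total space without
changing the cohomology, and then blow it up.

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Choose a reduced divisor $B\subset S$ of multiplicity exactly $m-1$ at a
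point $q$. Let $f$ denote a local equation of $B$, and $f_{m-1}$ its leading
form at $q$. Let $X'$ be the blowup of $S\times\bA^1$ along the ideal
$(f,t^m)$. As $f,t^m$ is a regular sequence, the derived direct image of
$\cO_{X'}$ is $\cO_{S\times\bA^1}$, and $X'$ is the divisor $z_0f=z_1t^m$ in
a $\bP^1$-bundle $P$ over $S\times\bA^1$. The fiber $X'_0=\{z_0f=0\}$ is
reduced.

Let $x\in X'$ be the point over $(q,0)$ at which $z=z_0/z_1$ vanishes. Then
$X'$ has multiplicity $m$ at $x$, with leading form $zf_{m-1}-t^m$. This form
is irreducible, because it has degree one in $z$ with coprime coefficients.
Let $\mu\colon\widetilde P\to P$ be the blowup of $x$, with exceptional
divisor $G\cong\bP^{n+2}$, and let
\[
X=\mu^*X'-mG
\]
be the strict transform of $X'$. It is a variety, flat and projective over
$\bA^1$, and $X_t\cong S$ for $t\ne0$.

The fiber $X_0$ is a local complete intersection. Away from $G$ it agrees
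with $X'_0$. At the generic point of the integral hypersurface
$G\cap X=\{zf_{m-1}=t^m\}$ of $G$, the function $t$ is a local equation for
$G$. So $X_0$ is generically reduced, and hence reduced.

Put $k=m-n-2\ge1$. Since $K_{\widetilde P/P}=(n+2)G$ and
$R\mu_*\cO(-kG)=\fm_x^k$, duality gives
$R\mu_*\cO(mG)=R\mathcal Hom(\fm_x^k,\cO_P)$. This complex has two nonzero
cohomology sheaves: $\cO_P$ in degree $0$, and the Matlis dual $T$ of
$\cO_P/\fm_x^k$ in degree $n+2$. Pushing forward
\[
0\to\mu^*\cO_P(-X')\otimes\cO(mG)\to\cO_{\widetilde P}\to\cO_X\to0,
\]
we find that $\mu_*\cO_X=\cO_{X'}$ and $R^{n+1}\mu_*\cO_X\cong T$, and that
the other direct images vanish.

Let $\psi\colon X\to S\times\bA^1$ be the projection. Its target is smooth,
so composing with a resolution of $X$ gives a left inverse to
$\cO_{S\times\bA^1}\to R\psi_*\cO_X$. Therefore
\[
R\psi_*\cO_X\cong\cO_{S\times\bA^1}\oplus T[-n-1].
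\]
Now $R\Gamma(X_0,\cO_{X_0})$ is the cone of multiplication by $t$ on
$R\Gamma(X,\cO_X)$. So $h^j(\cO_{X_0})-h^j(\cO_S)$ is the dimension of the
kernel of $t\colon T\to T$ for $j=n$, and of its cokernel for $j=n+1$. Both
are equal to $\dim\cO_P/(t,\fm_x^k)=\binom{m-1}{n+2}$.
\end{proof}

\subsection{A log canonical total space}

The next family has integral fibers with hypersurface singularities. It shows
that ``rational'' cannot be replaced by ``Gorenstein and log canonical'' in
\cite[Theorem~1]{KK25}, even if the generic fiber is smooth.

\begin{example}\label{ex:lc}
Let $P$ be the $\bP^3$-bundle over $\bP^1$ with base coordinates $z_0,z_1$ of
bidegree $(1,0)$, and fiber coordinates $x_0,x_1,x_2$ of bidegree $(0,1)$ and
$y$ of bidegree $(1,1)$. For a general cubic $f(x)$ and general quartics
$q_0(x),q_1(x)$, define $X\subset P\times\bA^1$ by
\[
z_0x_0+z_1x_1=ty,\qquad yf+z_0q_0+z_1q_1=0 .
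\]
For $t\ne0$ we can eliminate $y$. Thus the general fiber is the blowup of
$\bP^2$ at the $16$ base points of a pencil of quartics, and it has
$h^1(\cO)=h^2(\cO)=0$.

For $t=0$ the first equation defines a $\bP^2$-bundle over $\bP^1$. On it,
the second equation is a general member of a linear system whose base locus
is the curve $Z=\{x_0=x_1=x_2=0\}$. By Bertini's theorems, $X_0$ is an
integral surface, smooth away from $Z$. By adjunction,
$\omega_{X_0}=\cO(-1,1)$, and this sheaf has the nonzero section
\[
x_0/z_1=-x_1/z_0 .
\]
Since $\chi(\cO_{X_0})=1$, we get $h^1(\cO_{X_0})=h^2(\cO_{X_0})>0$.

Near $Z$ we can set $y=1$ and eliminate $t$. Then $X$ is the hypersurface
$f+z_0q_0+z_1q_1=0$. Blowing up $Z$ resolves it, with one smooth exceptional
divisor $\{f=0\}\times\bP^1$ of discrepancy $-1$. So $X$ is Gorenstein and
log canonical near~$X_0$.
\end{example}

\section{A base point free linear system and the proof of the main theorem}

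The fibers in Theorem~\ref{thm:main} will be divisors on a variety $M$ which
is singular along a complete curve $Z$. They will move in a base point free
linear system of degree zero on $Z$. The general member then misses $Z$,
while special members contain it.

\subsection{The variety $M$}\label{sec:M}

Let $W$ be a normal projective variety of dimension $n+1\ge2$ whose singular
locus $\Sigma$ is finite and nonempty. By Hironaka's theorem there are a
resolution $\pi\colon\wW\to W$, which is an isomorphism over
$W\setminus\Sigma$, and an effective divisor $E$ with simple normal crossings
support $\pi^{-1}(\Sigma)$, such that $-E$ is $\pi$-ample. Put
$\fa=\pi_*\cO(-E)$. After replacing $E$ by a multiple, we may assume that
$\pi$ is the blowup of $\fa$, that $\fa\cO_{\wW}=\cO(-E)$, and that
\begin{equation}\label{eq:E}
\pi_*\cO(-kE)=\fa^k,\qquad R^i\pi_*\cO(-kE)=0\qquad\text{for } i,k\ge1 .
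\end{equation}
These conditions persist for further multiples of $E$. So we can make $\fa$
lie in any given power of the ideal of $\Sigma$. Since $W$ is normal, we also
have $\pi_*\cO(-kE)=\cO_W$ for $k\le0$.

Let $[c_0:c_1]$ be coordinates on $\bP^1$, and put $c=c_0/c_1$, $b=1/c$. Let
\[
\rho\colon M\to W\times\bP^1
\]
be the blowup of the ideal $(\fa,c_0)$, that is, the deformation to the normal
cone of the subscheme defined by $\fa$. Write
$(\fa,c_0)\cO_M=\cO_M(-F)$, and let $Z\subset M$ be the zero set of the ideal
$\fa\cO_M(F)\subset\cO_M$.

Fix $w\in\Sigma$ and an affine neighborhood $\Spec A$ containing no other
point of $\Sigma$, with preimage $\wW_A$ in $\wW$. Over $\Spec A$, the variety
$M$ is covered by the charts
\begin{align*}
U_0&=\Spec A[b],\\
U_\infty&=\Spec\cR,\qquad
\cR=A[c,\fa b]=\bigoplus_{k\in\bZ}H^0(\wW_A,\cO(-kE))\,b^k,\\
U_a&=\Spec A[\fa/a][c/a],\qquad 0\ne a\in\fa .
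\end{align*}
Each $U_a$ is the product of an open subset of $\wW$ with $\bA^1$. It is
smooth and disjoint from $Z$. We have $Z\cap U_0=\{w\}\times\bA^1$. The set
$Z\cap U_\infty$ is defined by $\fa b$, and $\cR/(\fa b)=(A/\fa)[c]$. Finally,
$U_\infty\setminus Z=\bigcup_a (U_\infty\cap U_a)$, so
\begin{equation}\label{eq:torsor}
U_\infty\setminus Z=\Spec_{\wW_A}\bigoplus_{k\in\bZ}\cO(-kE)\,b^k .
\end{equation}
Thus $M\setminus Z$ is smooth, and $Z$ is a disjoint union of curves
$Z_w\cong\bP^1$, $w\in\Sigma$.

The following lemma is a version of the theorem of Sancho de Salas on the
associated graded rings of resolutions \cite{SdS87}, \cite[\S4]{Lip94}.

\begin{lemma}\label{lem:depth}
For every closed point $x\in Z_w$ one has
$\depth\cO_{M,x}\ge\depth\cO_{W,w}+1$.
\end{lemma}
\begin{proof}
This is clear on $U_0$. Let $x$ be the remaining point, that is, the only
point of $Z\cap U_\infty$ with $c=0$. Put $\delta=\depth\cO_{W,w}$, so that
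$2\le\delta\le n+1$. By \eqref{eq:torsor}, we have
$H^0_Z(\cR)=H^1_Z(\cR)=0$ and
\[
H^i_Z(\cR)=\bigoplus_{k\in\bZ}H^{i-1}(\wW_A,\cO(-kE))\,b^k
\qquad\text{for } i\ge2 .
\]
The summands with $k\ge1$ vanish by \eqref{eq:E}. For $k\le0$ the divisor $kE$
is $\pi$-nef. By Theorem~\ref{thm:KV}(2), the restriction map
\[
H^{i-1}(\wW_A,\cO(-kE))\to H^{i-1}(\Spec A\setminus\{w\},\cO_W)=H^i_w(A)
\]
is then injective for $2\le i\le n+1$. In this range we obtain an injection
$H^i_Z(\cR)\hookrightarrow H^i_w(A)[b,b^{-1}]$ which commutes with
multiplication by $c=b^{-1}$.

Hence $H^i_Z(\cR)=0$ for $i<\delta$, and $c$ acts injectively on
$H^\delta_Z(\cR)$. The long exact sequence gives
$H^i_x(\cR/c\cR)=H^i_Z(\cR/c\cR)=0$ for $i<\delta$. So $\cR/c\cR$ has depth at
least $\delta$ at $x$, and $\cR$ has depth at least $\delta+1$.
\end{proof}

Let $Y$ be the blowup of $\wW\times\bP^1$ along the ideal $(\cO(-E),c_0)$. It
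comes with a projective birational morphism $r\colon Y\to M$, which is an
isomorphism over $M\setminus Z$. Locally, $Y$ is either smooth or given in
$\wW\times\bA^2$ by $cb'=e$, where the local equation $e$ of $E$ is a
monomial. So $Y$ has normal toric singularities, and these are rational.

\begin{lemma}\label{lem:images}
One has $r_*\cO_Y=\cO_M$; in particular $M$ is normal. For $j\ge1$, the sheaf
$R^jr_*\cO_Y$ is a direct sum of coherent sheaves $\mathcal G^j_w$ supported
on the curves $Z_w$, and
\[
H^0(\mathcal G^j_w)\cong R^j_w,\qquad H^i(\mathcal G^j_w)=0\quad\text{for } i>0 .
\]
\end{lemma}
\begin{proof}
We have
\[
r^{-1}(U_0)=\wW_A\times\bA^1,\qquad
r^{-1}(U_\infty)=\Spec_{\wW_A}\bigoplus_{k\in\bZ}\cO(-\max(k,0)E)\,b^k .
\]
Taking global sections gives the first claim. By \eqref{eq:E}, the sections of
$R^jr_*\cO_Y$ on $U_0$, $U_\infty$ and $U_0\cap U_\infty$ are $R^j_w[b]$,
$R^j_w[b^{-1}]$ and $R^j_w[b,b^{-1}]$ respectively, with the obvious
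restriction maps. The two affine charts cover $Z_w$, and the \v Cech complex
gives the second claim.
\end{proof}

\subsection{Divisors containing $Z$}

We now compare the cohomology of $M$ and $Y$ using the Leray spectral sequence
and Kawamata--Viehweg vanishing. Alexeev and Hacon \cite[Lemma~4.1]{AH12} use
this comparison, for an ample line bundle, to bound the depth in terms of the
higher direct images of a resolution. Our line bundle is trivial along their
support, so that their sections survive.

\begin{proposition}\label{prop:bound}
Let $H$ be a nef and big line bundle on $M$ which has a section $s_\infty$
with no zeros on $Z$. Let $s_0\ne0$ be a section of $H$ whose divisor $D$
contains $Z$. Then for $1\le j\le n$,
\[
h^j(\cO_D)\ge\#\{w\in\Sigma : R^j_w\ne0\}.
\]
\end{proposition}
\begin{proof}
Let $\cQ$ be the cone of $\cO_M\to Rr_*\cO_Y$. Its cohomology sheaves are the
$R^jr_*\cO_Y$, $j\ge1$. The section $s_\infty$ trivializes $H$ on a
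neighborhood of $Z$. By Lemma~\ref{lem:images}, the hypercohomology spectral
sequence therefore identifies both $\bH^j(\cQ\otimes H^{-1})$ and
$\bH^j(\cQ)$ with $\bigoplus_wH^0(\mathcal G^j_w)$. Multiplication by $s_0$
gives a commutative square
\[
\begin{CD}
\bH^j(M,\cQ\otimes H^{-1}) @>{\partial}>> H^{j+1}(M,H^{-1})\\
@V{\alpha}VV @VV{\beta}V\\
\bH^j(M,\cQ) @>>> H^{j+1}(M,\cO_M).
\end{CD}
\]
The map $\alpha$ is multiplication by the function $s_0/s_\infty$, which is
regular near $Z$ and vanishes on $Z$. So it acts nilpotently on each summand
$H^0(\mathcal G^j_w)\cong R^j_w$, and it has a nonzero kernel on each nonzero
summand.

By Theorem~\ref{thm:KV}(1), $H^j(Y,r^*H^{-1})=0$. Hence $\partial$ is
injective, and $\dim\ker\beta\ge\dim\ker\alpha$. Finally, the sequence
$0\to H^{-1}\to\cO_M\to\cO_D\to0$ shows that $H^j(\cO_D)$ surjects onto
$\ker\beta$.
\end{proof}

To make this bound useful, we multiply the singular points without changing
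the cohomology of the resolution in degrees $\le n$.

\begin{lemma}\label{lem:many}
Let $(W^\circ,w^\circ)$ be a normal isolated singular point of a variety of
dimension $n+1\geq 2$. There is a constant $\kappa$ such that for every
$d\ge2$ there is a normal projective variety $W$ with the following
properties.
\begin{enumerate}
\item $W$ has exactly $d$ singular points, and a neighborhood of each has a
pointed \'etale map to $(W^\circ,w^\circ)$.
\item $h^j(\cO_{\wW})\le\kappa$ for $j\le n$, where $\wW$ is any resolution
of $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Compactify an affine neighborhood of $w^\circ$ and resolve the singularities
other than $w^\circ$. This gives a normal projective variety $W_1$ which is
singular only at $w^\circ$. Let $\pi_1\colon\wW_1\to W_1$ be a projective
resolution which is an isomorphism away from $w^\circ$. Choose a very ample
line bundle $\cA$ on $W_1$ and a smooth divisor in $|\cA^d|$ missing
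$w^\circ$, and let $W\to W_1$ be the associated cyclic cover of degree $d$.
Then (1) holds.

The variety $W\times_{W_1}\wW_1$ is a resolution of $W$. It is finite over
$\wW_1$, and its structure sheaf pushes forward to
$\bigoplus_{k=0}^{d-1}\pi_1^*\cA^{-k}$. By Theorem~\ref{thm:KV}(1), we get
$h^j(\cO_{\wW})=h^j(\cO_{\wW_1})$ for $j\le n$.
\end{proof}

\subsection{The pencil}

\begin{theorem}\label{thm:total}
Let $(W^\circ,w^\circ,u)$ be a smoothing of an isolated singularity $V$ of
dimension $n$, and let $j\ge1$ be such that $R^j_{w^\circ}\ne0$. Then for
every $N$ there is a flat projective morphism $X\to(C,0)$ satisfying
{\rm(1)--(3)} of Theorem~\ref{thm:main}. Moreover, the total space $X$ has
transversal type $(W^\circ,w^\circ)$.
\end{theorem}
\begin{proof}
Take $W$ as in Lemma~\ref{lem:many}, with $d\ge N+\kappa$. For $w\in\Sigma$,
let $u_w\in\cO_{W,w}$ be the pullback of $u$; it defines a smoothing of $V$.
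Choose an $\ell$ which works in Lemma~\ref{lem:determinacy} for all the $u_w$.
Construct $M$ as in Section~\ref{sec:M}, with $\fa_w\subset\fm_w^\ell$ for
all $w$.

\smallskip
\emph{The line bundle.} Let $\cA$ be very ample on $W$. Let $L$ be a power of
$\cA$ so large that $L\otimes\cA^{-1}\otimes\fa$ is globally generated and
$H^1(W,L\otimes\fa)=0$. Fix a trivialization of $L$ near each $w\in\Sigma$.
Put
\[
H=\rho^*\bigl(L\boxtimes\cO_{\bP^1}(1)\bigr)(-F).
\]
The expressions
\begin{equation}\label{eq:sections}
s=c_0\sigma+c_1\gamma,\qquad \sigma\in H^0(W,L),\quad
\gamma\in H^0(W,L\otimes\fa),
\end{equation}
generate the sheaf $(\fa,c_0)\cdot(L\boxtimes\cO(1))$. So they are sections of
$H$ without common zeros, and $H$ is nef. On both $U_0$ and $U_\infty$, the
section $s$ is given by the function $\sigma+b\gamma$. Its restriction to
$Z_w$ is the constant $\sigma(w)$.

Let $\Lambda'$ be the space of those sections \eqref{eq:sections} for which
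$\sigma$ also lies in $H^0(W,L\otimes\fa)$. It generates the subsheaf
$\fa\cO_M(F)\otimes H$ of $H$, so its base locus is exactly $Z$. By the choice
of $L$, it defines a map which is birational onto its image. In particular,
$H$ is big.

\smallskip
\emph{The special member.} Since $H^1(W,L\otimes\fa)=0$, there is a
$\sigma_0\in H^0(W,L)$ with $\sigma_0\equiv u_w\pmod{\fa_w}$ for all $w$. The
section $c_0\sigma_0$ vanishes on $Z$, so the space
$\Lambda=\Lambda'+\bC\,c_0\sigma_0$ still has base locus $Z$. Up to a scalar,
a general element of $\Lambda$ has the form
\[
s_0=c_0(\sigma_0+\gamma')+c_1\gamma'',\qquad
\gamma',\gamma''\in H^0(W,L\otimes\fa).
\]
Let $D_0\supset Z$ be its divisor. By Bertini's theorems \cite[6.3]{Jou83},
$D_0\setminus Z$ is smooth and irreducible. As a Cartier divisor on a normal
variety, $D_0$ has no embedded points. It has pure dimension $n+1>\dim Z$, so
it is integral.

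Along $Z_w\cap U_0$, the equation of $D_0$ has the form
$u_w+\gamma_0+b\gamma_1$ with $\gamma_0,\gamma_1\in\fm_w^\ell$. By
Lemma~\ref{lem:determinacy}, $D_0$ is analytically isomorphic to
$V\times\bA^1$ at every point of $Z_w\cap U_0$. Note that $V$ is singular,
since $W^\circ$ is. Thus $\Sing D_0=Z$ and $D_0$ has transversal type $V$.

By Lemma~\ref{lem:depth}, at every closed point $x\in Z_w$ we have
\[
\depth\cO_{D_0,x}\ge\depth\cO_{W,w}=\depth\cO_{V,v}+1 ,
\]
and at the smooth closed points the depth is $n+1$. So $D_0$ is CM if $V$ is.
If $V$ is normal, then $D_0$ is normal outside a finite set and has depth
$\ge2$ there, so it is normal.

\smallskip
\emph{The general member.} Let $s_\infty$ be a general section of the form
\eqref{eq:sections}. Then $\sigma(w)\ne0$ for all $w\in\Sigma$, so its divisor
$D_\infty$ is disjoint from $Z$. By Bertini's theorems, $D_\infty$ is smooth
and irreducible. It meets the general fiber $\bP^1$ of $M\to W$ in one point,
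so it is birational to $W$. Hence
$h^j(\cO_{D_\infty})=h^j(\cO_{\wW})\le\kappa$.

\smallskip
\emph{The family.} The sections $s_0$ and $s_\infty$ are linearly independent,
so they span a flat projective family of Cartier divisors over $\bP^1$. Its
fiber $D_\infty$ is smooth. Therefore the divisor of $s_0+ts_\infty$ is smooth
and has $h^j(\cO)\le\kappa$ for all but finitely many $t$. Let
$C\subset\bA^1$ be the complement of the nonzero exceptional values, and put
\[
X=\{s_0+ts_\infty=0\}\subset M\times C .
\]
Then $X_0=D_0$, so (1) and (2) hold. By Proposition~\ref{prop:bound},
\[
h^j(\cO_{X_0})\ge d\ge N+\kappa\ge N+h^j(\cO_{X_t})\qquad\text{for } t\ne0,
\]
which is (3). Finally, $X$ is smooth away from $Z\times\{0\}$, and along this
curve $X\to M$ is a local isomorphism, with inverse given by
$t=-s_0/s_\infty$. The chart $U_0$ now shows that $X$ has transversal type
$(W^\circ,w^\circ)$.
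\end{proof}

\begin{remark}\label{rem:total}
Any normal isolated singularity $(W^\circ,w^\circ)$ of dimension $\ge2$ is,
after shrinking, a smoothing of its general hyperplane section through
$w^\circ$. So every such singularity which is not rational is the transversal
type of the total space of a family with smooth generic fiber and jumping
cohomology. The fibers belong to the base point free system $|H|$ on $M$. This
should be compared with \cite[Corollary~11]{KK25}, by which $h^j(\cO_D)$ is
constant in every base point free linear system on a projective variety with
rational singularities.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:nonrational} gives a smoothing of $V$ with $R^j_w\ne0$ for some
$1\le j\le n$, and $j=n$ if $V$ is CM. Apply Theorem~\ref{thm:total} to it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
If $V$ is Du Bois, then a variety of transversal type $V$ is Du Bois outside a
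finite set, and (2) follows from Proposition~\ref{prop:finite}. If $V$ is not
Du Bois, then (2) fails by Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{KKMS73}

\bibitem[AH12]{AH12}
V.~Alexeev and C.~D. Hacon, \emph{Non-rational centers of log canonical
singularities}, J. Algebra \textbf{369} (2012), 1--15.

\bibitem[DB81]{DB81}
P.~Du~Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e
singuli\`ere}, Bull. Soc. Math. France \textbf{109} (1981), 41--81.

\bibitem[DJ74]{DJ74}
P.~Du~Bois and P.~Jarraud, \emph{Une propri\'et\'e de commutation au
changement de base des images directes sup\'erieures du faisceau structural},
C. R. Acad. Sci. Paris S\'er. A \textbf{279} (1974), 745--747.

\bibitem[Jou83]{Jou83}
J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progress in
Mathematics, vol.~42, Birkh\"auser, 1983.

\bibitem[KKMS73]{KKMS}
G.~Kempf, F.~Knudsen, D.~Mumford, and B.~Saint-Donat, \emph{Toroidal
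embeddings I}, Lecture Notes in Mathematics, vol.~339, Springer, 1973.

\bibitem[Kol86]{Kol86}
J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math.
\textbf{123} (1986), 11--42.

\bibitem[KK20]{KK20}
J.~Koll\'ar and S.~J. Kov\'acs, \emph{Deformations of log canonical and
$F$-pure singularities}, Algebr. Geom. \textbf{7} (2020), 758--780.

\bibitem[KK25]{KK25}
J.~Koll\'ar and S.~J. Kov\'acs, \emph{Higher direct images of dualizing
sheaves III}, arXiv:2508.16507.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

\bibitem[Kov99]{Kov99}
S.~J. Kov\'acs, \emph{Rational, log canonical, Du Bois singularities: on the
conjectures of Koll\'ar and Steenbrink}, Compositio Math. \textbf{118} (1999),
123--133.

\bibitem[KS16]{KS16}
S.~J. Kov\'acs and K.~Schwede, \emph{Du Bois singularities deform}, Minimal
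models and extremal rays (Kyoto, 2011), Adv. Stud. Pure Math., vol.~70, 2016,
pp.~49--65.

\bibitem[Lip94]{Lip94}
J.~Lipman, \emph{Cohen--Macaulayness in graded algebras}, Math. Res. Lett.
\textbf{1} (1994), 149--157.

\bibitem[SdS87]{SdS87}
J.~B. Sancho de Salas, \emph{Blowing-up morphisms with Cohen--Macaulay
associated graded rings}, G\'eom\'etrie alg\'ebrique et applications I
(La R\'abida, 1984), Travaux en Cours, vol.~22, Hermann, 1987, pp.~201--209.

\end{thebibliography}

\end{document}
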